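\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\l}{\lambda}

\begin{document}

\title{Massey Products of Monomial Arrangement Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matei's theorem states that, for each odd prime $p$, the complement of the reflection arrangement of $G(p,1,3)$ has non-vanishing Massey products in its second cohomology over $\F_p$. We give a short proof that needs no presentation of the fundamental group. We also find the least length of such a product: it is three for $p=3$ and four for $p\ge5$. This corrects the original paper, whose triple product contains zero.
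\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Complements of complex hyperplane arrangements are formal over $\mathbb{Q}$, so their rational Massey products vanish. Ekedahl~\cite{Ek} showed that smooth projective varieties, which are also rationally formal, can have non-vanishing Massey products over $\F_p$. Matei~\cite{Ma} took up the same problem for arrangements. His example is the reflection arrangement $\A(p,1,3)$ of the group $G(p,1,3)$, whose complement is
\[
X=\{z\in\C^3 \mid z_1z_2z_3(z_1^p-z_2^p)(z_1^p-z_3^p)(z_2^p-z_3^p)\ne0\}.
\]
We call a Massey product \emph{non-vanishing} if it is defined and does not contain zero, all defining systems being allowed. Our first aim is a simple proof of the main theorem of that paper, \cite[Theorem 1.1]{Ma}.

\begin{theorem}
\label{th:main}
Let $p$ be an odd prime. Then there is a non-vanishing Massey product in $H^2(X,\F_p)$.
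\end{theorem}

The only earlier argument known to us is the one in~\cite{Ma}. It applies Fox calculus to a presentation of $\pi_1(X)$ with $2p^2+6p+3$ relators, in order to evaluate one triple product. That product, however, vanishes. The two classes chosen in the proof of \cite[Theorem 4.1]{Ma} are the winding numbers of the functions
\[
f=\frac{z_1^p-z_2^p}{z_2^p-z_3^p}
\qquad\text{and}\qquad
\frac1{1+f}=\frac{z_2^p-z_3^p}{z_1^p-z_3^p}.
\]
Both are pulled back along $f\colon X\to\C\setminus\{0,-1\}$. The target has $H^2=0$, so by naturality every Massey product of these classes contains zero.

Theorem 4.1 of~\cite{Ma}, which is quoted in~\cite{CH,LMW}, adds to Theorem~\ref{th:main} the assertion that the product can be taken to be triple. Our second result shows that this is true for $p=3$ and false for every other odd prime.

\begin{theorem}
\label{th:length}
If $p=3$, some triple Massey product of classes in $H^1(X,\F_p)$ is non-vanishing. If $p\ge5$, every defined triple product of such classes contains zero, and some fourfold product is non-vanishing.
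\end{theorem}

The idea behind Theorem~\ref{th:main} is the following. The group $\pi_1(X)$ maps onto a subgroup $\Gamma$ of index $p^2$ in $F\times F$, where $F$ is free of rank two. If $\kappa$ is the commutator of the generators of $F$, then $(1,\kappa)$ commutes with $(\kappa,\kappa)$. This relation forbids a certain unipotent $4\times4$ representation of $\Gamma$. If all Massey products of $X$ vanished, $\pi_1(X)$ would have a $5\times5$ representation with a block that descends to the forbidden one.

The translation of Massey products into matrices is due to Dwyer~\cite{Dw}. The link between these arrangements and quotients of a product of two Fermat curves is known, see~\cite[\S4.3]{Ag}, and fibre products such as $\Gamma$ are the usual tool for such quotients, see~\cite{BCGP}. Our classes come from the three-dimensional resonance component to which Matei drew attention, but we need the direction in it that his two classes miss.

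Sections~\ref{sec:massey}--\ref{sec:nonvan} contain the whole proof of Theorem~\ref{th:main}. Section~\ref{sec:massey} recalls Dwyer's criterion, Section~\ref{sec:groups} constructs $\Gamma$ and the classes, and Section~\ref{sec:nonvan} gives the obstruction. Section~\ref{sec:triple} is needed only for Theorem~\ref{th:length}. Section~\ref{sec:questions} lists two questions.

\section{Massey products of groups}
\label{sec:massey}

Throughout, $p$ is an odd prime and coefficients are in $\F_p$. We identify the cohomology of an aspherical space with that of its fundamental group $G$, so that classes of degree one are homomorphisms $G\to\F_p$.

Let $N_n$ be the group of upper unitriangular $n\times n$ matrices over $\F_p$. Let $\bar N_n$ be its quotient by the center, obtained by forgetting the upper right corner. A homomorphism $\rho$ from $G$ to $N_{n+1}$ or $\bar N_{n+1}$ has \emph{type} $(\xi_1,\dots,\xi_n)$ if $\rho_{r,r+1}=\xi_r$ for all $r$. By a \emph{representation} we mean a homomorphism to $N_{n+1}$.

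\begin{theorem}[Dwyer~\cite{Dw}]
\label{th:dwyer}
Up to sign, the elements of $\langle\xi_1,\dots,\xi_n\rangle\subset H^2(G)$ are the pull-backs of the central extension $N_{n+1}\to\bar N_{n+1}$ along the homomorphisms $G\to\bar N_{n+1}$ of type $(\xi_1,\dots,\xi_n)$. Thus the product is defined if and only if such a homomorphism exists, and it contains zero if and only if $G$ has a representation of this type.
\end{theorem}

A \emph{primitive} of a pair $(\xi,\eta)$ of classes is a function $\phi\colon G\to\F_p$ with
\[
\phi(gh)=\phi(g)+\xi(g)\eta(h)+\phi(h).
\]
It exists exactly when $\xi\cup\eta=0$. It vanishes at $1$ and is unique up to adding a homomorphism. For example, $\rho_{r,r+2}$ is a primitive of $(\xi_r,\xi_{r+1})$. With $[h,g]=hgh^{-1}g^{-1}$, the definition gives
\begin{equation}
\label{eq:conj}
\phi(hgh^{-1})-\phi(g)=\phi([h,g])=\xi(h)\eta(g)-\xi(g)\eta(h).
\end{equation}

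We need one matrix identity. Let $\rho$ be a representation of type $(\xi_1,\dots,\xi_n)$, and let $M\in N_{n+1}$ be zero on its first $n-2$ superdiagonals. If $\rho(g)$ commutes with $M$, then comparing corner entries gives
\begin{equation}
\label{eq:comm}
\xi_1(g)\,M_{2,n+1}=M_{1,n}\,\xi_n(g).
\end{equation}

\begin{lemma}
\label{lem:defined}
If $\langle\xi,\eta,\xi\rangle$ and $\langle\eta,\xi,\theta\rangle$ contain zero, then $\langle\xi,\eta,\xi,\theta\rangle$ is defined.
\end{lemma}

\begin{proof}
Take representations $\rho$ and $\rho'$ of the two given types. Then $\chi=\rho'_{13}-\rho_{24}$ is a homomorphism. Let $D$ be the $4\times4$ matrix with $1$ in positions $(1,3)$ and $(2,4)$ and $0$ elsewhere. It has square zero, and it commutes with the image of $\rho$ because $\rho_{12}=\rho_{34}$. So $\rho\cdot(1+\chi D)$ is a representation. Its lower right $3\times3$ block is the upper left block of $\rho'$. Overlapping the two along this block gives the required homomorphism to $\bar N_5$.
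\end{proof}

\section{Monomial arrangements and products of free groups}
\label{sec:groups}

\subsection{A quotient of the arrangement group}
Put $\zeta=\exp(2\pi\sqrt{-1}/p)$, $x=z_1/z_3$ and $y=z_2/z_3$. Then $X\cong U\times\C^*$, where
\[
U=\{(x,y)\in(\C^*)^2\mid x^p,\ y^p,\ 1\text{ are distinct}\}.
\]
Since $U$ is a retract of $X$, a non-vanishing product on $U$ pulls back to one on $X$. From now on $G=\pi_1(U)$.

Let $S=\C\setminus\{0,1\}$. The group $F=\pi_1(S,s_0)$ is free on loops $g_0,g_1$ around $0$ and $1$. Let $a,b\colon F\to\F_p$ be the winding numbers about these two points. Consider the surface
\[
Y=\{(s,x,y)\in S\times(\C^*)^2\mid sx^p+(1-s)y^p=1\},
\]
and put $t=sx^p$. The map $(s,t)\colon Y\to S\times S$ is the covering obtained by extracting $p$-th roots of $t/s$ and $(1-t)/(1-s)$. Hence the fundamental group of $Y$ at $(s_0,1,1)$ is
\[
\Gamma=\{(g,h)\in F\times F\mid a(g)=a(h),\ b(g)=b(h)\}.
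\]

The preimage of the diagonal consists of the disjoint curves
\[
E_{ij}=S\times\{(\zeta^i,\zeta^j)\},\qquad i,j\in\F_p.
\]
Their complement in $Y$ is identified with $U$ by $s=(1-y^p)/(x^p-y^p)$. In particular $U$, like $Y$, is aspherical: it covers the configuration space of two ordered points in $S$. The inclusion $U\subset Y$ induces a surjection $G\to\Gamma$, whose kernel is normally generated by meridians $\mu_{ij}$ of the curves $E_{ij}$. We use two properties of these meridians.

\begin{enumerate}
\item[(M1)] \emph{The element $\mu_{ij}$ centralizes a subgroup $G_{ij}\subset G$ whose image in $\Gamma$ is conjugate to $\{(g,wgw^{-1})\mid g\in F\}$, where $a(w)=i$ and $b(w)=j$.}
\item[(M2)] \emph{For every $\chi\in H^1(G)$, the sum $\sum_j\chi(\mu_{ij})$ is independent of $i$.}
\end{enumerate}

For (M1), take the image of the fundamental group of a punctured tubular neighborhood of $E_{ij}$. That group maps onto $\pi_1(E_{ij})$, and the meridian is central in it because the normal bundle is oriented. The lift of the loop $(1,w)$ joins the base point to $E_{ij}$, and conjugating the diagonal of $F\times F$ by $(1,w)$ gives the stated subgroup.

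For (M2), recall that $H^1(U)$ is spanned by the winding numbers of $x$, $y$, $x-\zeta^k$, $y-\zeta^k$ and $x-\zeta^ky$. The loop $\mu_{ij}$ encircles $(\zeta^i,\zeta^j)$ in the curve $s_0x^p+(1-s_0)y^p=1$, which is transverse to the three lines through that point. So the winding numbers on $\mu_{ij}$ are $0$, $0$, $\delta_{ik}$, $\delta_{jk}$ and $\delta_{i-j,k}$. Their sums over $j$ are $0,0,0,1,1$ in $\F_p$.

\subsection{Three cohomology classes}
\label{subsec:classes}
The matrices of the shape below form a subgroup of $N_4$. Since $F$ is free, there are functions $c,c'\colon F\to\F_p$ for which
\begin{equation}
\label{eq:magnus}
\begin{pmatrix}
1&a&a^2/2&c'\\ 0&1&a&c\\ 0&0&1&b\\ 0&0&0&1
\end{pmatrix}
\end{equation}
is a representation of $F$. Explicitly, $c$ is a primitive of $(a,b)$, and
\[
c'(gh)=c'(g)+a(g)c(h)+\tfrac12a(g)^2b(h)+c'(h).
\]
For $(g,h)\in\Gamma$ put
\[
\a(g,h)=a(g),\qquad \b(g,h)=b(g),\qquad \l(g,h)=c(h)-c(g).
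\]
When we subtract the product rules for the two coordinates of $\Gamma$, the terms involving only $a$ and $b$ cancel. Hence $\l$ is a homomorphism, and $c'(h)-c'(g)$ is a primitive of $(\a,\l)$. Also $c(g)$ is a primitive of $(\a,\b)$. Exchanging $a$ with $b$ and replacing $c$ by $ab-c$ changes $\l$ to $-\l$, so the same construction gives a primitive of $(\b,\l)$. By skew-symmetry,
\begin{equation}
\label{eq:cups}
\text{all cup products of two of $\a,\b,\l$ vanish in $H^2(\Gamma)$.}
\end{equation}

We use the same letters for the pull-backs of these classes to $G$ and to $X$. By (M1) and~\eqref{eq:conj},
\begin{equation}
\label{eq:local}
\text{on $G_{ij}$, the classes $\a,\b$ are independent and $\l=i\b-j\a$.}
\end{equation}
Finally, put $\kappa=[g_0,g_1]$. By~\eqref{eq:conj} we have $c(\kappa)=1$.

\section{Non-vanishing Massey products}
\label{sec:nonvan}

\begin{lemma}
\label{lem:gamma}
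The group $\Gamma$ has no representation of type $(\l,\a,\b)$.
\end{lemma}

\begin{proof}
Suppose that $\rho$ is one, and let $M=\rho(\kappa,\kappa)$. Since $(\kappa,\kappa)$ is the commutator of $(g_0,g_0)$ and $(g_1,g_1)$, the first superdiagonal of $M$ is zero, and $M_{24}=1$ by~\eqref{eq:conj}. The element $(1,\kappa)$ commutes with $(\kappa,\kappa)$, and on it $\l=1$ and $\b=0$. So~\eqref{eq:comm} reads $1=0$.
\end{proof}

\begin{lemma}
\label{lem:central}
Let $\eta$ be $\a$ or $\l$. A representation $\rho$ of $G$ of type $(\l,\eta,\b)$ sends every $\mu_{ij}$ to the center of $N_4$.
\end{lemma}

\begin{proof}
The first superdiagonal of $\rho(\mu_{ij})$ is zero. Let $u_{ij}$ and $v_{ij}$ be its entries in positions $(1,3)$ and $(2,4)$. By~\eqref{eq:comm} we have $v_{ij}\l=u_{ij}\b$ on $G_{ij}$, so~\eqref{eq:local} gives
\[
jv_{ij}=0,\qquad u_{ij}=iv_{ij}.
\]
By~\eqref{eq:cups}, each of $\rho_{13}$ and $\rho_{24}$ is the sum of a homomorphism and a primitive pulled back from $\Gamma$. The latter vanishes on every $\mu_{ij}$. So (M2) shows that $\sum_jv_{ij}=v_{i0}$ and $\sum_ju_{ij}=iv_{i0}$ are both independent of $i$. This forces $v_{i0}=0$, and all $u_{ij}$ and $v_{ij}$ vanish.
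\end{proof}

\begin{proposition}
\label{prop:four}
The group $G$ has no representation of type $(\a,\l,\a,\b)$.
\end{proposition}

\begin{proof}
Suppose that $\rho$ is one, and let $M=\rho(\mu_{ij})$. The lower right $4\times4$ block $\rho'$ of $\rho$ has type $(\l,\a,\b)$, so $M_{24}=M_{35}=0$ by Lemma~\ref{lem:central}. Identity~\eqref{eq:comm} for the upper left block gives $M_{24}\a=M_{13}\a$ on $G_{ij}$, so $M_{13}=0$. Now~\eqref{eq:comm} applies to $\rho$ itself, and gives $M_{25}\a=M_{14}\b$ on $G_{ij}$. By~\eqref{eq:local}, $M_{25}=0$.

Thus $\rho'$ kills every $\mu_{ij}$ and descends to $\Gamma$. This contradicts Lemma~\ref{lem:gamma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By~\eqref{eq:cups}, the products $\langle\a,\l,\a\rangle$ and $\langle\l,\a,\b\rangle$ are defined on $U$. If one of them is non-vanishing, we are done. Otherwise $\langle\a,\l,\a,\b\rangle$ is defined by Lemma~\ref{lem:defined}, and it does not contain zero by Proposition~\ref{prop:four}.
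\end{proof}

\section{Triple Massey products}
\label{sec:triple}

This section proves Theorem~\ref{th:length}.

\subsection{The prime three}

\begin{proposition}
\label{prop:three}
If $p=3$, then $\langle\l,\l,\b\rangle$ is non-vanishing on $U$.
\end{proposition}

\begin{proof}
The product is defined by~\eqref{eq:cups}. Suppose that $G$ has a representation of type $(\l,\l,\b)$. By Lemma~\ref{lem:central} it induces $\bar\rho\colon\Gamma\to\bar N_4$, and the extension class $\omega\in H^2(Y)$ of $\bar\rho$ restricts to zero on $U$.

For $w\in F$, the commuting elements $(\kappa,1)$ and $(1,w\kappa w^{-1})$ define a torus class $T_w\in H_2(Y)$. Replacing the second element by $(\kappa,w\kappa w^{-1})$ does not change this class. Up to sign, $\omega(T_w)$ is the corner entry of the commutator of lifts to $N_4$ of the images of the two elements. The superdiagonal of $\bar\rho(\kappa,1)$ is $(-1,-1,0)$. The element $(\kappa,w\kappa w^{-1})$ is the commutator of $(g_0,wg_0w^{-1})$ and $(g_1,wg_1w^{-1})$. So its image has zero superdiagonal and, by~\eqref{eq:conj} and~\eqref{eq:local}, has $(2,4)$ entry $-b(w)$. Hence $\omega(T_w)=\pm b(w)$.

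Let $C=\{(x,y)\in(\C^*)^2\mid x^3+y^3=1\}$. It covers $S$ by $s=x^3$, with deck transformations $\tau_{ij}(x,y)=(\zeta^ix,\zeta^jy)$. The map
\[
C\times C\to Y,\qquad ((x,y),(x',y'))\mapsto(x^3,x'/x,y'/y)
\]
is a covering, and the preimage of $E_{ij}$ is the graph of $\tau_{ij}$. The class $T_w$ is the image of $\tilde\kappa\times\tau_{a(w),b(w)}\tilde\kappa$, where the loop $\tilde\kappa$ lifts $\kappa$. Therefore, up to a fixed sign, $T_w\cdot E_{ij}$ is the intersection number of $\tau_{ij}\tilde\kappa$ and $\tau_{a(w),b(w)}\tilde\kappa$ on the projective Fermat cubic.

Take $w=g_0g_1^{-1}$. The automorphism $\tau_{1,-1}$ has no fixed point on this elliptic curve, so it is a translation and acts trivially on homology. Thus $T_w-T_1$ has intersection number zero with every $E_{ij}$. By the Thom isomorphism it maps to zero in $H_2(Y,U)$, so it comes from $H_2(U)$. But $\omega(T_w-T_1)=\pm1$, a contradiction.
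\end{proof}

\subsection{Resonance varieties}
Assume from now on that $p\ge5$. To treat all triple products we must find all vanishing cup products.

View the arrangement in $\C P^2$. For $r$ modulo $3$ and $i\in\F_p$, its lines are $H_r=\{z_r=0\}$ and $L^r_i=\{z_{r+1}=\zeta^iz_{r+2}\}$. Its multiple points are:
\begin{itemize}
\item the triple points $L^1_i\cap L^2_j\cap L^3_k$, where $i+j+k=0$;
\item the double points $H_r\cap L^r_i$;
\item the vertices $O_r$, lying on $H_{r+1}$, $H_{r+2}$ and all the $L^r_i$.
\end{itemize}
A class in $H^1(X)$ is a function on the set of lines, by evaluation on meridians.

Let $W$ be the space of classes that vanish on the $H_r$ and sum to zero at every triple point. Comparing neighboring triple points shows that the second condition means that the value on $L^r_i$ is $e_r+iv$, with $e_1+e_2+e_3=0$. So $\dim W=3$. This is the component $C_\Pi$ of~\cite{Ma}.

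For $\chi\in H^1(X)$, let $\Sigma(\chi)$ be the set of multiple points at which the values of $\chi$ sum to zero without all being zero. If $0\ne\chi\in W$, then $\Sigma(\chi)$ contains all triple points but at most one. Hence
\begin{equation}
\label{eq:sigma}
|\Sigma(\chi)|\ge p^2-1>9\qquad(0\ne\chi\in W).
\end{equation}

\begin{lemma}
\label{lem:res}
Let $\xi,\eta\in H^1(X)$ be independent, with $\xi\cup\eta=0$. Then either $\xi,\eta\in W$, or the following holds for some $q\le3$. The set $\Sigma(\xi)$ has $q^2$ points, the curves of degree $q$ through it form a pencil, and $\xi,\eta$ are pulled back from the image of the resulting map $X\to\C P^1$. This image is a non-compact curve.
\end{lemma}

\begin{proof}
Give each line $L$ the \emph{weight} $(\xi(L),\eta(L))\in V=\F_p^2$. Write $f_r(i)$ for the weight of $L^r_i$ and $m_r$ for that of $H_r$. The weights span $V$. We call vectors \emph{parallel} if they span a subspace of dimension at most one. By the standard description of vanishing cup products \cite[\S2]{Fa},
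\begin{equation}
\label{eq:star}
\text{at each multiple point, the weights are parallel or sum to zero.}
\end{equation}
In particular each weight at the point is parallel to the sum, and $m_r$ is parallel to every $f_r(i)$. We claim that one of the following holds:
\begin{enumerate}
\item[(a)] $\xi,\eta\in W$;
\item[(b)] the lines of non-zero weight are concurrent;
\item[(c)] the non-zero weights are three pairwise independent vectors with sum zero, each carried by $q$ lines, where $q\in\{2,3\}$, and no four of these lines are concurrent.
\end{enumerate}

The claim implies the lemma by the usual passage from nets to pencils, compare~\cite{FY}. In case (b) the weights sum to zero, and we take the pencil of lines through the common point. In case (c), let $Q_1,Q_2,Q_3$ be the products of the linear forms of each weight. By~\eqref{eq:star}, a point on two of these curves lies on exactly one line of each of the three. There are $q^2$ such points, and they make up $\Sigma(\xi)$ because $q<p$. By Noether's $AF+BG$ theorem, the forms of degree $q$ vanishing at them are the combinations of $Q_1$ and $Q_2$. So $Q_3$ is in this pencil, and $\xi,\eta$ are combinations of the winding numbers of $Q_1/Q_3$ and $Q_2/Q_3$.

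We prove the claim in three cases, using the symmetry among the coordinates.

\smallskip
\emph{Case 1: $f_1=0$.} Then each $f_2(j)$ is parallel to each $f_3(k)$. If $f_2$ and $f_3$ were both non-zero, their values and $m_2,m_3$ would lie in one line of $V$. So would $m_1$, by~\eqref{eq:star} at $O_2$, which is impossible. We may therefore assume that $f_2=0$ as well. Then $m_3$ is parallel to all weights, so $m_3=0$ and (b) holds.

\smallskip
\emph{Case 2: no $f_r$ is zero, and the values of $f_1$ span a line $\ell$.} If $f_1(i)\ne0$, then
\begin{equation}
\label{eq:modl}
f_2(j)+f_3(-i-j)\in\ell\quad\text{for all }j.
\end{equation}
Some value of $f_2$ lies outside $\ell$, since otherwise all weights would lie in $\ell$.

Suppose that $f_1(i)\ne0$ for two indices $i$. By~\eqref{eq:modl}, $f_2$ is periodic modulo $\ell$, so $f_2$ and $-f_3$ are the same non-zero constant modulo $\ell$. The sum at a triple point then lies in $\ell$ and is parallel to a vector outside $\ell$, so it is zero. If some $m_r$ were non-zero, say $m_1$, then~\eqref{eq:star} at $O_3$ would show that $f_3$ is parallel to $m_1$ or that $m_2=-m_1$; here we use $\sum_kf_3(k)=0$, as $f_3$ is affine. Either way two of the $f_r$, hence all three, would be parallel to $m_1$. This is impossible, so (a) holds.

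Suppose instead that $f_1$ is non-zero only at $i_0$, with value $e$. Choose a triple point $(i_0,j_0,k_0)$ with $e'=f_2(j_0)\notin\ell$. Then $e''=f_3(k_0)$ equals $-e-e'$. Whenever $i_0+j+k\ne0$, the vectors $f_2(j)$ and $f_3(k)$ are parallel. So at any other triple point $(i_0,j,k)$, the vector $f_2(j)$ is parallel to $e''$ and $f_3(k)$ is parallel to $e'$. By~\eqref{eq:star}, the pair $(f_2(j),f_3(k))$ is $(0,0)$ or $(e'',e')$. The second possibility occurs at most once, since $e'$ and $e''$ are not parallel. If it occurs, then $m_2=m_3=0$, and $m_1=e$ by~\eqref{eq:star} at $O_2$; this gives (c). If it does not, then~\eqref{eq:star} at the vertices shows that $(m_1,m_2,m_3)$ is $(0,0,0)$ or $(e,e',e'')$; this gives (b) or (c).

\smallskip
\emph{Case 3: the values of each $f_r$ span $V$.} Then $m_r=0$ and $\sum_if_r(i)=0$ for all $r$. Form the $V$-valued rational functions
\[
R_r(u)=\sum_{i\in\F_p}\frac{f_r(i)}{u-i}=\sum_{n\ge0}u^{-n-1}\sum_{i\in\F_p}i^nf_r(i).
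\]
No $R_r$ is parallel to a constant non-zero vector, because its residues span $V$. At each triple point, \eqref{eq:star} gives $f_1(i)\wedge f_2(j)=f_2(j)\wedge f_3(k)=f_3(k)\wedge f_1(i)$. It follows that for variables with $u_1+u_2+u_3=0$,
\begin{equation}
\label{eq:wedge}
R_1(u_1)\wedge R_2(u_2)+R_2(u_2)\wedge R_3(u_3)+R_3(u_3)\wedge R_1(u_1)=0.
\end{equation}
Indeed, each triple point contributes a multiple of $(u_1-i)+(u_2-j)+(u_3-k)=0$.

Let $d\ge2$ be the least order of vanishing at infinity among the $R_r$, and write
\[
R_r=A_ru^{-d}+B_ru^{-d-1}+\cdots.
\]
The vanishing of the earlier coefficients says that each $f_r$ is a polynomial function of degree at most $p-d$. So $d\le p-1$.

Substitute $(u,v,-u-v)$ in~\eqref{eq:wedge} and expand in $1/v$. The middle term has order at least $2d\ge d+2$. The coefficient of $v^{-d}$ gives $A_2=(-1)^dA_3$. By cyclic symmetry, $d$ is even and all the $A_r$ equal one vector $A\ne0$. The coefficient of $v^{-d-1}$ then gives
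\begin{equation}
\label{eq:direction}
R_1(u)\wedge(B_2+B_3+d\,uA)=0.
\end{equation}
Put $\epsilon_r=A\wedge B_r$. Since $R_1$ is not parallel to $A$, we have $\epsilon_2+\epsilon_3\ne0$. The coefficient of $u^{-d}$ in~\eqref{eq:direction} gives $d\epsilon_1=\epsilon_2+\epsilon_3$. Thus $(d+1)\epsilon_r=\epsilon_1+\epsilon_2+\epsilon_3$ for all $r$. Either $d=p-1$, or the $\epsilon_r$ are equal and non-zero and $d=2$.

If $d=p-1$, the $f_r$ are affine with common slope $-A$. The sum at a triple point is then independent of the point. It is parallel to all weights, so it is zero, and (a) holds.

If $d=2$, the $B_r$ are congruent modulo $A$. By~\eqref{eq:direction} and its cyclic images,
\[
R_r(u_r)=\frac{B_1+x_rA}{\psi_r(x_r)},\qquad x_r=u_r+c_r,
\]
with constants $c_r\in\F_p$ and rational functions $\psi_r(x)=x^3+O(x^2)$ at infinity. Equation~\eqref{eq:wedge} becomes
\[
\psi_1(x_1)(x_3-x_2)+\psi_2(x_2)(x_1-x_3)+\psi_3(x_3)(x_2-x_1)=0
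\]
on the plane $\sum x_r=\sum c_r$. A finite pole of one $\psi_r$ could not cancel against the other two terms, so each $\psi_r$ is a cubic polynomial. Setting $x_1=x_2$ gives $\psi_1=\psi_2$, and likewise $\psi_2=\psi_3$. Hence the $R_r$ are translates of one another. They have three poles each, with pairwise independent residues. So (c) holds with $q=3$.
\end{proof}

\subsection{Primes greater than three}

\begin{lemma}
\label{lem:W}
Every triple Massey product of classes in $W$ is defined and contains zero.
\end{lemma}

\begin{proof}
For a multiple point $P$ in the affine $(x,y)$-plane, let $U_P$ be the intersection of $U$ with a small ball about $P$. Brieskorn's lemma \cite[\S5.4]{OT} says that restriction gives an isomorphism $H^2(U)\cong\bigoplus_PH^2(U_P)$. In each $\pi_1(U_P)$ we choose a central element $\delta_P$ such that the quotient by $\delta_P$ is free.
\begin{itemize}
\item At a triple point, take the meridian $\mu_{ij}$. Its image in $\Gamma$ is trivial.
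\item At a double point, take a small meridian of the coordinate axis. Along it $s$ stays near a point of $S$, while $t$ turns $p$ times around $0$ or $1$. Its image has the form $(1,g^p)$.
\item At the origin, take a small circle in a generic complex line through it. Along it $t=x^p(1-y^p)/(x^p-y^p)$ stays near a point of $S$, while $s$ turns $p$ times around $\infty$. Its image has the form $(g^p,1)$.
\end{itemize}
Since $p\ge5$, the group $N_4$ has exponent $p$. Hence $\a,\b,\l$ and the three primitives built from~\eqref{eq:magnus} in \S\ref{subsec:classes} vanish on every $\delta_P$.

In particular $\a,\b,\l$ sum to zero at the triple points and vanish on $H_1$ and $H_2$. They vanish on $H_3$ too, since the values of a class from $U$ have total sum zero. They are independent, as one sees on $(g_0,g_0)$, $(g_1,g_1)$ and $(1,\kappa)$. So they form a basis of $W$.

If $\phi$ is a primitive of $(\xi,\eta)$, then $\xi\eta-\phi$ is a primitive of $(\eta,\xi)$. Also $\xi^2/2$ is a primitive of $(\xi,\xi)$. By bilinearity, every pair in $W$ has a primitive vanishing on all the $\delta_P$. So for any three classes in $W$ there is a homomorphism $G\to\bar N_4$ of that type which kills all the $\delta_P$. On each $\pi_1(U_P)$ it factors through a free group. Its extension class therefore vanishes on each $U_P$, and hence on $U$.
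\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:length}]
The case $p=3$ is Proposition~\ref{prop:three}. Let $p\ge5$, and let $\langle\eta,\xi,\theta\rangle$ be defined on $X$. If $\xi=0$, it contains zero. If $\eta$ and $\theta$ are multiples of $\xi$, all three classes are pulled back from $\C^*$, and again it contains zero.

Otherwise we apply Lemma~\ref{lem:res} to those of the pairs $(\xi,\eta)$ and $(\xi,\theta)$ that are independent. If $\xi\in W$, then $\eta,\theta\in W$ by~\eqref{eq:sigma}, and Lemma~\ref{lem:W} applies. If $\xi\notin W$, then all three classes are pulled back from the non-compact curve determined by $\Sigma(\xi)$. This curve has $H^2=0$, so the product contains zero.

Finally, $\langle\a,\l,\a,\b\rangle$ is defined by Lemmas~\ref{lem:W} and~\ref{lem:defined}. It is non-vanishing by Proposition~\ref{prop:four}.
\end{proof}

\section{Further questions}
\label{sec:questions}

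\begin{enumerate}
\item Given $p\ge5$, does some other arrangement complement have a non-vanishing triple Massey product over $\F_p$?
\item The surface $Y$ exists for every arrangement $\A(r,1,3)$. When $4$ divides $r$, does it detect non-vanishing products over $\F_2$, and of what length?
\end{enumerate}

\end{document}
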